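\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A rank-two reduction and best $L^p$--$L^q$ constants\\
for Gaussian quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best constant in $\|Q\|_q\le C_{p,q}\|Q\|_p$, where
$Q=G^{\mathsf T}MG-\operatorname{tr}M$ ranges over the centered Gaussian
quadratic forms in all dimensions. For all $0<p<q$ with $q\ge1$, we prove that
the constant is attained and that every extremal matrix has at most one
positive and at most one negative eigenvalue. We then show that $g^2-1$ is
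extremal whenever $q>p\ge2$, and also whenever $p\ge1$ and $q\ge4$. For $q=2$
we find the constant for every $0<p<2$. The extremizer changes from $g_1g_2$
to $g^2-1$ at an exponent $p_0\approx1.63$, as in Haagerup's theorem for
Rademacher sums. In particular,
\[
 \E\bigl|G^{\mathsf T}MG-\operatorname{tr}M\bigr|
 \ge\frac{2\sqrt2}{\pi}\,\|M\|_{\mathrm F},
\]
and this inequality is sharp.
\end{abstract}

\section{Introduction}

Any two absolute moments of a centered Gaussian quadratic form are comparable,
with a constant that depends on neither the matrix nor the dimension. Finding
the best constant is the Khinchin problem for the second Wiener chaos.
Janson~\cite{Janson} raised the extremal question for a general Wiener chaos,
and Larsson-Cohn~\cite{LarssonCohn} showed that Hermite polynomials are not
always extremal. Bartczak, Nayar, and Zwara~\cite[Question~6]{BNZ} asked for
the largest moments of a quadratic form with given variance. The closest
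earlier result is due to Pang~\cite{Pang}, who proved that rank-one matrices
maximize $\|Q\|_q/\|Q\|_2$ for every real $q\ge4$. Even orders with nonnegative
eigenvalues had been treated by Chasapis, Singh, and Tkocz~\cite{CST}.

For Rademacher sums, the theory goes well beyond upper bounds in terms of the
variance. Szarek~\cite{Szarek} found the best $L^1$--$L^2$ constant,
Haagerup~\cite{Haagerup} found all $L^p$--$L^2$ constants together with a
change of extremizer below $p=2$, and Nayar and Oleszkiewicz~\cite{NO} compared
any two even moments. A similar change of extremizer occurs for centered
log-concave variables~\cite{MRTT}, a class that contains neither $g^2-1$ nor
$g_1g_2$. For quadratic forms, complex hypercontractivity gives
$\|Q\|_2\le e\|Q\|_1$ by the work of Ivanisvili and Tkocz~\cite{IT}. The recent
preprint~\cite{Chaoses} treats the opposite extremal problem, in which the
limiting Gaussian variable is extremal. We are not aware of an earlier
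determination of $C_{p,q}$ with $p\ne2$.

The comparison in~\cite{Pang} matches three moments and applies to test
functions with a convex second derivative, so it is tied to the variance and
to upper bounds. We work instead with the critical points of the ratio of two
norms. Differentiating in an eigenvalue amounts to adding an independent
exponential variable. This device is taken from work on tail
probabilities~\cite{SzekelyBakirov,RoostaSzekely,Hallman}, and the resulting
identities are analogous to the Euler--Poisson equations for Dirichlet
averages~\cite{Carlson}. We combine it with homogeneity to obtain a first-order
differential equation in the scale of the exponential variable. At a critical
point the right-hand side of this equation is monotone, and this restricts the
spectrum.

In what follows, $g,g_1,g_2,\ldots$ are independent standard Gaussian
variables, $G\sim N(0,I_n)$, and $\|X\|_p=(\E|X|^p)^{1/p}$ for $p>0$. For a
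nonzero real symmetric matrix $M$, we write
$Q_M=G^{\mathsf T}MG-\operatorname{tr}M$, so that
$\|Q_M\|_2=\sqrt2\|M\|_{\mathrm F}$. We let $C_{p,q}$ be the supremum of
$\|Q_M\|_q/\|Q_M\|_p$ over all $n$ and $M$. By approximation, it is also the
best constant on the whole second Wiener chaos.

\begin{theorem}\label{thm:rank}
Let $0<p<q<\infty$ and $q\ge1$. Then
\[
 C_{p,q}=\max_{0\le b\le1}
 \frac{\|(g_1^2-1)-b(g_2^2-1)\|_q}{\|(g_1^2-1)-b(g_2^2-1)\|_p}.
\]
Every matrix attaining $C_{p,q}$ has at most one positive and at most one
negative eigenvalue, counted with multiplicity.
\end{theorem}

Thus the extremal forms are centered products of two correlated Gaussian
variables. The next two theorems identify the parameter $b$.

\begin{theorem}\label{thm:lower}
The equation $\|g^2-1\|_p=\sqrt2\|g\|_p^2$ has exactly one solution $p_0$ in
$(0,2)$, and $p_0>1$. For every $M$,
\[
 \|Q_M\|_p\ge
 \begin{cases}
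  \sqrt2\,\|g\|_p^2\,\|M\|_{\mathrm F},&0<p\le p_0,\\[2pt]
  \|g^2-1\|_p\,\|M\|_{\mathrm F},&p_0\le p<2.
 \end{cases}
\]
For $p<p_0$, equality holds exactly when $M$ has rank two and trace zero. For
$p>p_0$, it holds exactly when $M$ has rank one. In particular,
$C_{1,2}=\pi/2$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $p<q<\infty$, and suppose that either $p>p_0$ and $q\ge2$, or $p\ge1$ and
$q\ge4$. Then, for every $M$,
\[
 \|Q_M\|_q\le\frac{\|g^2-1\|_q}{\|g^2-1\|_p}\,\|Q_M\|_p,
\]
and equality holds exactly when $M$ has rank one.
\end{theorem}

Numerically, $p_0\approx1.63$. Theorem~\ref{thm:upper} shows that
$\|Q_M\|_p/\|g^2-1\|_p$ is nonincreasing in $p\ge2$, and it contains the
inequality of~\cite{Pang} as the case $p=2$, $q\ge4$. Among pairs with $p\ge1$,
the last two theorems leave out only a subset of $\{p<2,\ q<4\}$. There the
constant is the one-variable maximum in Theorem~\ref{thm:rank}. We expect that
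maximum to occur at $b=0$ or $b=1$, but we do not prove this. For small $p$ and
large $q$ it occurs at neither endpoint, as we show at the end of the paper.
We do not treat $q<1$.

Section~\ref{sec:rank} derives the differential equation and proves
Theorem~\ref{thm:rank}. Section~\ref{sec:scalar} compares two norms along the
remaining one-parameter family and ends with the proofs of
Theorems~\ref{thm:lower} and~\ref{thm:upper}.

\section{Rank-two reduction}\label{sec:rank}

Let $X_i=(g_i^2-1)/2$, and let $\Ex$ be a standard exponential variable
independent of everything else. For $\lambda\in\R^n$, put
\[
 Q_\lambda=\sum_{i=1}^n\lambda_iX_i,\qquad \tau=\sum_{i=1}^n\lambda_i.
\]
If $\lambda$ lists the eigenvalues of $2M$, then $Q_M\stackrel d=Q_\lambda$.
In the next three lemmas, $n\ge2$ and all $\lambda_i$ are nonzero.

Fix $s>0$ and a function $f(x)=c_+x_+^s+c_-x_-^s$, and define
\[
 F(\lambda,\theta,x)
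 =\E f\Bigl(\frac12\sum_{i=1}^n\lambda_ig_i^2+\theta\Ex+x\Bigr).
\]
Square brackets denote divided differences in the variable $\theta$. Thus
$\varphi[\theta,\theta']=(\varphi(\theta)-\varphi(\theta'))/(\theta-\theta')$
and $\varphi[\theta,\theta]=\varphi'(\theta)$.

\begin{lemma}\label{lem:calculus}
The functions $F$ and $\partial_xF$ are continuous and have continuous
derivatives of all orders in $\lambda$. Where $\theta\ne0$, the functions
$\partial_x^jF$, $j\le2$, have continuous derivatives of all orders in
$(\lambda,\theta)$. Where $x\ne0$, the restrictions of $F$ to $\{\theta\ne0\}$
and to $\{\theta=0\}$ are smooth. Moreover,
\begin{equation}\label{eq:basic}
 \partial_xF=F[\theta,0]\quad(\theta\ne0),\qquad
 \partial_{\lambda_i}F=\tfrac12F[\theta,\lambda_i].
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$ equal one near zero. The function $(1-\chi)f$ is
smooth with derivatives of polynomial growth, so its contribution to $F$ is
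smooth. The contribution of $\chi f$ is
\[
 \frac1{2\pi}\int_\R\widehat{\chi f}(y)
 \prod_{j=1}^n(1-iy\lambda_j)^{-1/2}\,\frac{e^{iyx}}{1-iy\theta}\dd y.
\]
The $k$th derivative of $\widehat{\chi f}$ is $O(|y|^{-s-1-k})$, and the
product is $O(|y|^{-1})$. The factor $(1-iy\theta)^{-1}$ is bounded, and it is
$O(|y|^{-1})$ when $\theta\ne0$. Differentiation in $\lambda$, or in
$\theta\ne0$, preserves these orders, while differentiation in $x$ raises the
order by one. For $x\ne0$, each integration by parts in $y$ lowers it by one.
This proves the regularity assertions.

The identities \eqref{eq:basic} are immediate when $f(x)$ is replaced by
$e^{iyx}$. By Fourier inversion they hold for $\chi f$ and for smooth compactly
supported functions, and by truncation they hold for $(1-\chi)f$.
\end{proof}

We write $\E f^{(j)}(Q_\lambda+\theta\Ex)$ for
$\partial_x^jF(\lambda,\theta,-\tau/2)$, and we put
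\[
 u(\theta)=\E f''(Q_\lambda+\theta\Ex),\qquad
 v(\theta)=\E f'(Q_\lambda+\theta\Ex)-\E f'(Q_\lambda).
\]
The function $v$ is continuous on $\R$, and \eqref{eq:basic} gives
\begin{equation}\label{eq:gradient}
 v(\theta)=\theta u(\theta)\quad(\theta\ne0),\qquad
 \partial_{\lambda_i}\E f(Q_\lambda)=\tfrac12v(\lambda_i).
\end{equation}
If $\tau\ne0$, then $x\mapsto\E f(Q_\lambda+x)$ is smooth near zero and has a
derivative of polynomial growth. Hence $u(0)$ is defined and
$v(\theta)/\theta\to u(0)$ as $\theta\to0$. If $\tau=0$, the product
$\tau u(0)$ is understood to be zero.

\begin{lemma}\label{lem:ode}
For $\theta\ne0$,
\begin{equation}\label{eq:ode}
 \theta v'(\theta)+\frac12\sum_{i=1}^n\lambda_iv[\theta,\lambda_i]
 -\Bigl(\frac\tau{2\theta}+s-1\Bigr)v(\theta)
 =\frac12\sum_{i=1}^nv(\lambda_i)-\frac12\tau u(0).
\end{equation}
Consequently, if
$\mu_s(\theta)=|\theta|^{1-s}e^{\tau/(2\theta)}
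\prod_i|1-\lambda_i/\theta|^{1/2}$, then, away from $0$ and the $\lambda_i$,
\begin{equation}\label{eq:factor}
 (\mu_sv)'=\frac{\mu_s}{2\theta}
 \Bigl(\sum_{i=1}^n\frac{\theta v(\lambda_i)}{\theta-\lambda_i}
 -\tau u(0)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The quantity $\E f'(Q_\lambda+\theta\Ex)$ is homogeneous of degree $s-1$ in
$(\lambda,\theta)$. By \eqref{eq:basic}, its derivative in $\lambda_i$ is
$\frac12(v[\theta,\lambda_i]-v(\theta)/\theta)$. Euler's identity therefore
shows that the left-hand side of \eqref{eq:ode} equals the constant
$(s-1)\E f'(Q_\lambda)$. As $\theta\to0$, the terms other than
$\theta v'(\theta)$ converge to the right-hand side of \eqref{eq:ode}. Hence
$\theta v'(\theta)$ has a limit, and this limit is zero because $v$ is bounded
near zero. Finally, \eqref{eq:factor} follows from
\[
 \frac{\theta\mu_s'}{\mu_s}
 =1-s-\frac\tau{2\theta}+\frac12\sum_{i=1}^n\frac{\lambda_i}{\theta-\lambda_i}.
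 \qedhere
\]
\end{proof}

Now fix $0<p<q$ with $q\ge1$, and let $R(Q)=\log(\|Q\|_q/\|Q\|_p)$. Given $Q$,
put $f_s(x)=|x|^s/(s\E|Q|^s)$ and $\psi=f_q-f_p$. If replacing $Q$ by
$\widetilde Q$ changes both $\E f_p$ and $\E f_q$ by $O(\delta)$, then
\begin{equation}\label{eq:linearize}
 R(\widetilde Q)-R(Q)=\E\psi(\widetilde Q)-\E\psi(Q)+O(\delta^2).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\lambda$ be a local maximizer of $R(Q_\lambda)$ with $\tau\ge0$. Then one
of the following holds.
\begin{enumerate}
\item We have $n=2$ and $\lambda_1\lambda_2<0$.
\item Up to order, $\lambda_1\ge\lambda_2=\cdots=\lambda_n>0$, and
$R(Q_\lambda+\varepsilon X_{n+1})>R(Q_\lambda)$ for all small
$\varepsilon\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_p,v_q$ correspond to $f_p,f_q$, and let $W=v_q-v_p$. By
\eqref{eq:gradient}, $W(\lambda_i)=0$ for every $i$. Subtracting
\eqref{eq:ode} for $f_p$ from \eqref{eq:ode} for $f_q$ gives
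\begin{equation}\label{eq:W}
 \theta W'+\frac12\sum_{i=1}^n\lambda_iW[\theta,\lambda_i]
 -\Bigl(\frac\tau{2\theta}+p-1\Bigr)W=h,
\end{equation}
where
\[
 h(\theta)=(q-p)v_q(\theta)-\tfrac12\tau\E\psi''(Q_\lambda).
\]
Since $q\ge1$, the function $f_q'$ is nondecreasing. For $\theta<\theta'$, the
event $Q_\lambda+\theta\Ex<0<Q_\lambda+\theta'\Ex$ has positive probability.
Hence $h$ is strictly increasing.

\medskip\noindent\emph{Distinct coordinates.}
Equation \eqref{eq:W} can be written as $(\mu_pW)'=\mu_ph/\theta$. If
$\lambda_i<\lambda_j$ have the same sign, the integral of $\mu_ph/\theta$
between them therefore vanishes. Thus
\begin{equation}\label{eq:distinct}
 h(\lambda_i)<0<h(\lambda_j).
\end{equation}

\medskip\noindent\emph{Repeated coordinates.}
Suppose that $\lambda_i=\lambda_j$ with $i\ne j$, and that this value occurs
$k$ times. Replace the pair by $\lambda_i\pm\varepsilon$, which preserves
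$\tau$. By \eqref{eq:gradient}, the derivative of $\E f_s$ in $\varepsilon$ is
$\varepsilon v_s'(\lambda_i)+o(\varepsilon)$. Maximality and
\eqref{eq:linearize} give $W'(\lambda_i)\le0$. At $\theta=\lambda_i$, equation
\eqref{eq:W} reads $(1+k/2)\lambda_iW'(\lambda_i)=h(\lambda_i)$. Hence
\begin{equation}\label{eq:repeated}
 h(\lambda_i)/\lambda_i\le0.
\end{equation}

\medskip\noindent\emph{Indefinite forms.}
Suppose that some coordinate is negative. If $\tau>0$, then $\mu_pW\to0$ as
$\theta\uparrow0$. Integrating from any negative $\lambda_i$ to zero gives
$h(\lambda_i)<0<h(0)$. If $\tau=0$, then $h(0)=0$. In both cases
$h(\lambda_i)/\lambda_i>0$ for every $i$. By \eqref{eq:distinct} and
\eqref{eq:repeated}, there is at most one coordinate of each sign. This is the
first alternative.

\medskip\noindent\emph{Definite forms.}
Suppose that all coordinates are positive. By \eqref{eq:distinct}, they take at
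most two values. If they take two, the larger occurs only once by
\eqref{eq:repeated}. The smallest coordinate is either repeated or smaller than
another one, so $h\le0$ there. Hence $h(0)<0$, that is,
$\E\psi''(Q_\lambda)>0$. Since $x\mapsto\E f_s(Q_\lambda+x)$ is smooth near
zero, \eqref{eq:linearize} gives
\[
 R(Q_\lambda+\varepsilon X_{n+1})-R(Q_\lambda)
 =\tfrac14\varepsilon^2\E\psi''(Q_\lambda)+o(\varepsilon^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $R_N$ be the maximum of $R(Q_\lambda)$ over the unit sphere of $\R^N$. It is
nondecreasing in $N$. Suppose that $R_N>R_2$ for all large $N$. Delete the zero
coordinates of a maximizer, change its sign if necessary, and apply
Lemma~\ref{lem:local}. The second alternative must hold, and it shows that no
coordinate was zero. The maximizer is therefore $(a_N,c_N,\ldots,c_N)$, with
$a_N\ge c_N>0$.

By the central limit theorem, a subsequence of these forms converges in
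distribution to $Q=aX_1+\beta g$, with $\beta\ge0$. All moments are uniformly
bounded, so $R(Q)=\sup_NR_N>R_2$. In particular, $\beta>0$. A finite quadratic
form plus an independent centered Gaussian variable is a limit of quadratic
forms in the same sense, so $Q$ maximizes $R$ among all such variables.

Because $\beta>0$, the expectations below are smooth in all parameters, and
\eqref{eq:basic} remains valid with the Gaussian summand. Differentiating in
$\beta$, and in $a$ if $a\ne0$, gives
\[
 \E\psi''(Q)=\E\psi''(Q+a\Ex)=0.
\]
Let $Q_\varepsilon=aX_1+\varepsilon X_2+(\beta^2-\varepsilon^2/2)^{1/2}g$. Its
characteristic function is that of $Q$ multiplied by
$\exp\{(iy\varepsilon)^3/6+(iy\varepsilon)^4/8+\cdots\}$. Hence
\[
 R(Q_\varepsilon)-R(Q)=\tfrac16\varepsilon^3\E\psi'''(Q)
 +\tfrac18\varepsilon^4\E\psi^{(4)}(Q)+O(\varepsilon^5).
\]
It follows that $\E\psi'''(Q)=0$ and $\E\psi^{(4)}(Q)\le0$. Two applications of
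the first identity in \eqref{eq:basic} now give
\[
 a^2\E\psi^{(4)}(Q+a\Ex)
 =\E\psi''(Q+a\Ex)-\E\psi''(Q)-a\E\psi'''(Q)=0.
\]
On the other hand, $\E f_s''(Q)$ is homogeneous of degree $s-2$ in $(a,\beta)$,
so
\[
 \beta^2\E f_s^{(4)}(Q)+\tfrac12a^2\E f_s^{(4)}(Q+a\Ex)=(s-2)\E f_s''(Q).
\]
Subtracting the case $s=p$ from the case $s=q$, we obtain
$\beta^2\E\psi^{(4)}(Q)=(q-p)\E f_q''(Q)$. This is positive, since $f_q$ is
convex and not affine and $Q$ has a positive density. We have reached a
contradiction.

Thus $R_N=R_2$ for all $N\ge2$, and the supremum is attained. A global
maximizer cannot satisfy the second alternative of Lemma~\ref{lem:local}. It
therefore has rank one, or two nonzero eigenvalues of opposite signs. After
multiplication by a nonzero constant, these are $1$ and $-b$ with $0<b\le1$.
\end{proof}

\section{One-parameter comparison}\label{sec:scalar}

We are left with the variables $Z_b=X_1-bX_2$, $0\le b\le1$. In this section
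$\tau=1-b$, and primes on functions of $b$ denote derivatives in $b$. For $f$
as in Section~\ref{sec:rank} and $\lambda=(1,-b)$, put
\[
 m=\E f(Z_b),\qquad u_0=u(0),\qquad u_1=u(1),\qquad u_2=u(-b).
\]
By \eqref{eq:gradient} and Euler's identity,
\begin{equation}\label{eq:m}
 m'=\tfrac12bu_2,\qquad 2sm=u_1+b^2u_2.
\end{equation}
The functions $u_1,u_2$ are continuous on $(0,1]$. If $f$ is even, they agree
at $b=1$.

For $0<b<1$, let $Y$ have density proportional to
$y^{s-2}\sqrt{(y+1)(by-1)}\,e^{-\tau y/2}$ on $(1/b,\infty)$, and define
\[
 A_s=\E\frac1{Y+1},\qquad B_s=\E\frac b{bY-1},\qquad S_s=\E\frac1Y.
\]
The derivative of this density has integral zero, which gives
\begin{equation}\label{eq:ABS}
 A_s+B_s+2(s-2)S_s=\tau.
\end{equation}

\begin{lemma}\label{lem:system}
On $(0,1)$, we have
\begin{equation}\label{eq:system}
\begin{gathered}
 u_1'=\frac12\Bigl(\frac{bu_1+u_2}{1+b}-u_0\Bigr),\qquad
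 b^2u_2'=(s-2)bu_2-u_1',\\
 u_0'=\frac{u_1+u_2-2(s-1)u_0}{2\tau}-\frac{u_0-u_2}{2b},
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:plane}
 \tau u_0=A_su_1+B_su_2.
\end{equation}
Moreover, any solution of \eqref{eq:system} that satisfies \eqref{eq:plane} at
one point satisfies it on $(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic},
$\partial_{\lambda_i}u(\theta)=\frac12(u[\theta,\lambda_i]-u[\theta,0])$, where
$u[0,0]$ is read as $u_3=\E f'''(Z_b)$. Taking $\theta=1$ and $i=2$ gives the
first equation. Differentiating the second identity in \eqref{eq:m} gives the
second. Taking $\theta=0$ gives $u_0'=u_3/2-(u_0-u_2)/(2b)$, while Euler's
identity for $u_0$ reads $2(s-2)u_0=u_1+u_2-2u_0-\tau u_3$. Eliminating $u_3$
gives the third equation.

The function $\mu_sv$ tends to zero at both ends of $(-b,0)$. Integrating
\eqref{eq:factor} over this interval and substituting $\theta=-1/y$ gives
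\eqref{eq:plane}.

Suppose that $s\ge2$. The solutions arising from $f(x)=x_+^s$ and $f(x)=x_-^s$
both satisfy \eqref{eq:plane}, and we claim that they are linearly independent.
Otherwise, by \eqref{eq:m}, the functions $\E(Z_b)_+^s$ and $\E(Z_b)_-^s$ would
be proportional, and hence equal because they agree at $b=1$. But
$(g^2-1)_-\le1$ and $\E(g^2-1)^2=2$ imply
$\E(g^2-1)_-^s<1<\E(g^2-1)_+^s$, so they differ at $b=0$. The two solutions
therefore span the plane \eqref{eq:plane} at every $b$, which proves the last
assertion for $s\ge2$. Differentiating \eqref{eq:plane} shows that this
assertion is equivalent to two identities expressing $A_s'$ and $B_s'$ as
polynomials in $A_s,B_s,s$. Both sides are analytic in $s$, so the identities
hold for all $s>0$.
\end{proof}

For $r>0$, define
\begin{equation}\label{eq:definitions}
 \omega=\frac{2br}{1+b^2r},\qquad
 z_s(b,r)=\frac{A_s+rB_s}\tau,\qquad
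 \kappa_s(b,r)=s-1-\frac1\omega\Bigl(\frac{b+r}{1+b}-z_s(b,r)\Bigr).
\end{equation}
Along a solution of \eqref{eq:system} and \eqref{eq:plane}, the ratios
$r=u_2/u_1$ and $z=u_0/u_1=z_s(b,r)$ satisfy, wherever $r>0$,
\begin{equation}\label{eq:riccati}
 \frac{br'}r=\kappa_s(b,r)-1,\qquad
 z'=\frac{1+r}{2\tau}+\frac r{2b}
 -z\Bigl(\frac{s-1}\tau+\frac1{2b}+\frac{b+r}{2(1+b)}\Bigr)+\frac{z^2}2.
\end{equation}
With $a_s=(1+b)A_s/(\tau b)$ and $c_s=S_s/(\tau b)$, identity \eqref{eq:ABS}
gives
\begin{equation}\label{eq:kappa}
 \kappa_s(b,r)=s-1-(1+b^2r)
 \Bigl((s-2)c_s+\frac{(1-r)(1-a_s)}{2r(1+b)}\Bigr).
\end{equation}

Now let $s\ge2$ and $f(x)=|x|^s$. Then $u_1$ and $u_2$ are positive and
continuous on $[0,1]$, and $r(1)=1$. Along this solution, we write
$\kappa=\kappa_s(b,r)$ and define
\[
 \nu=\frac{\tau(1-b^2r)}{2b(1+br)},\qquad
 \Sigma_s=\frac z\omega-\nu(1+2\kappa).
\]
For $s=2$ we have $r=z=\kappa=1$, and hence
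\begin{equation}\label{eq:Sigma2}
 \Sigma_2=3-b-1/b.
\end{equation}
The next lemma shows that the single function $\Sigma_s$ controls the
comparison of the $L^s$ norm with other norms.

\begin{lemma}\label{lem:comparison}
Let $s\ge2$, $t>0$, and $t\ne s$. Put $p=\min\{s,t\}$ and $q=\max\{s,t\}$.
Suppose that, for some $b_0\in(0,1]$, we have $\Sigma_s<t-1$ on $(0,b_0)$ and
$\Sigma_s>t-1$ on $(b_0,1)$. Then there is $b_1\in[0,1]$ such that the
derivative of $\log(\|Z_b\|_q/\|Z_b\|_p)$ is negative on $(0,b_1)$ and positive
on $(b_1,1)$. If $b_0=1$, then $b_1=1$.
\end{lemma}

\begin{proof}
The functions $r,z,\kappa,\omega,\nu$ refer to the exponent $s$. Put
$\widetilde z=z_t(b,r(b))$ and
\[
 H=\frac{\kappa_t(b,r)-\kappa}{t-s}=1+\frac{\widetilde z-z}{(t-s)\omega}.
\]

\medskip\noindent\emph{An equation for $H$.}
By the last assertion of Lemma~\ref{lem:system}, the derivative of $z_t$ along
a curve of slope $r(\kappa_t-1)/b$ is given by the second equation in
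\eqref{eq:riccati}, with $(s,z)$ replaced by $(t,\widetilde z)$. The slope of
$r(b)$ differs from this one by a multiple of $H$, and
$\widetilde z=z+(t-s)\omega(H-1)$. Hence $H'$ is a polynomial in $H$ whose
coefficients are continuous in $b$. Since
$\omega'/\omega=\kappa/b-\omega(1+\kappa)/2$, its constant term is
\[
 \frac{t-1-z/\omega}\tau+\frac{1+2\kappa}{2b}+\frac{b+r}{2(1+b)}-z
 +\frac\omega2(t-s-1-\kappa).
\]
By \eqref{eq:definitions}, $(b+r)/(1+b)=z+\omega(s-1-\kappa)$. The constant
term therefore equals
\[
 \Bigl(\frac1\tau+\frac\omega2\Bigr)\Bigl(t-1-\frac z\omega\Bigr)
 +\Bigl(\frac1{2b}-\frac\omega2\Bigr)(1+2\kappa).
\]
As $\frac1{2b}-\frac\omega2=\nu(\frac1\tau+\frac\omega2)$, we obtain a
continuous function $P$ on $(0,1)$ such that
\begin{equation}\label{eq:H}
 H'=PH+\Bigl(\frac1\tau+\frac\omega2\Bigr)(t-1-\Sigma_s).
\end{equation}

\medskip\noindent\emph{The sign of $H$.}
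The variable $Y-1/b$ has density proportional to
$(1+by)^{s-2}(1+b+by)^{1/2}y^{1/2}e^{-\tau y/2}$. As $b\downarrow0$, its mean is
$3+O(b)$ and its second moment is bounded. Hence $S_s=b-3b^2+O(b^3)$ and
$A_s=b-4b^2+O(b^3)$, so both $a_s$ and $c_s$ equal $1-2b+O(b^2)$. The same
holds with $t$ in place of $s$, and \eqref{eq:kappa} gives $H=2b+O(b^2)$.

Thus $H$ is positive near zero. By \eqref{eq:H}, the function $He^{-\int P}$ is
strictly increasing on $(0,b_0)$ and strictly decreasing on $(b_0,1)$. It
follows that $H$ is positive on some interval $(0,b_2)$, with $b_2\ge b_0$, and
negative on $(b_2,1)$.

\medskip\noindent\emph{From $H$ to the norms.}
Let $\widetilde m,\widetilde u_j$ correspond to $|x|^t$, and put
$\Delta=\widetilde u_2-r\widetilde u_1$. Then $\Delta(1)=0$, and \eqref{eq:m}
gives
\begin{equation}\label{eq:logderivative}
 \Bigl(\log\frac{\|Z_b\|_t}{\|Z_b\|_s}\Bigr)'
 =\frac{b\Delta}{2t\widetilde m(1+b^2r)}.
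\end{equation}
After $\widetilde u_0$ is eliminated by \eqref{eq:plane}, the derivative
$\Delta'$ is a linear form in $(\widetilde u_1,\widetilde u_2)$. By
\eqref{eq:riccati}, the value of this form at $(1,r)$ is $(t-s)rH/b$. Since
\[
 (1+b^2r)(\widetilde u_1,\widetilde u_2)
 =2t\widetilde m\,(1,r)+\Delta\,(-b^2,1),
\]
there is a continuous function $P_1$ such that
\begin{equation}\label{eq:Delta}
 \Delta'=P_1\Delta+(t-s)\frac{2t\widetilde mr}{b(1+b^2r)}H.
\end{equation}
Near $b=1$, both $|P_1|$ and $|H|$ are bounded by a constant times
$1+(S_s+S_t)/\tau$, by \eqref{eq:ABS}. The substitution $x=\tau y$ gives
\[
 \frac{S_t}\tau\le C\int_\tau^\infty x^{t-2}e^{-x/2}\dd x,
\]
which is integrable in $\tau$ because $t>0$. The same bound holds for $s$. We
may therefore integrate \eqref{eq:Delta} from $b=1$.

It follows that $\Delta(b)/(s-t)$ is a positive multiple of $\int_b^1\varphi H$,
where $\varphi$ is a fixed positive function. This integral is strictly
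decreasing on $(0,b_2)$, strictly increasing on $(b_2,1)$, and zero at $b=1$.
It is thus positive on some interval $(0,b_1)$ and negative on $(b_1,1)$, with
$b_1=1$ if $b_2=1$. Equation \eqref{eq:logderivative} completes the proof.
\end{proof}

\begin{lemma}\label{lem:Sigma}
For every $s\ge2$, we have $\Sigma_s\le s-1$ on $(0,1)$.
\end{lemma}

\begin{proof}
The case $s=2$ follows from \eqref{eq:Sigma2}. Let $\sigma=s-2>0$, and write
$a=a_s$ and $c=c_s$.

\medskip\noindent\emph{Two preliminary bounds.}
By \eqref{eq:m}, the function $N(b)=\|Z_b\|_s$ satisfies $N'/N=br/(1+b^2r)$.
Lemma~\ref{lem:comparison}, applied with \eqref{eq:Sigma2} to the exponents $2$
and $s$, shows that this is smaller than $b/(1+b^2)$. Hence $r<1$ on $(0,1)$.
Moreover, $N$ is convex, so $br=N'/(N-bN')$ is nondecreasing. Since
$(br)'=r\kappa$, we have $\kappa\ge0$.

\medskip\noindent\emph{Jensen's inequality.}
Both $1/Y$ and $b/(bY-1)$ are convex functions of $1/(Y+1)$. Also $a\tau<1$,
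because $A_s<b/(1+b)$. Therefore
\[
 c\ge\frac a{1+b-a\tau b},\qquad
 B_s\ge\frac{a\tau b}{(1+b)(1-a\tau)}.
\]
Substituting the second bound into \eqref{eq:ABS} gives
\[
 2\sigma b(1+b)c\le(1-a)\Bigl(b+\frac1{1-a\tau}\Bigr).
\]
In particular, $a<1$. Using $1-a\tau>b$ and $(1+b)c\ge a$, we deduce that
$2\sigma ab^2\le(1-a)(1+b^2)$. The lower bound on $c$ then gives
\begin{align}
 \sigma(1-c)&\le\sigma\frac{(1-a)(1+b)+ab^2}{1+b^2}\notag\\
 &\le(1-a)\Bigl(\frac{\sigma(1+b)}{1+b^2}+\frac12\Bigr)
 <\frac{(2\sigma+1)(1-a)}{1+b}.\label{eq:jensen}
\end{align}

\medskip\noindent\emph{Lower bounds on $r$.}
Put $\rho=(1-r)/(2r(2\sigma+1))$, so that $\rho\ge0$ and $\rho(1)=0$. Wherever
$\rho\le1$, equations \eqref{eq:kappa} and \eqref{eq:jensen} give
\begin{equation}\label{eq:kappabound}
 \kappa<1+\sigma-\rho\sigma.
\end{equation}
At the largest $b$ with $\rho(b)=1$ we would have $\kappa<1$, hence $r'<0$ and
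$\rho'>0$, which is impossible. Thus $\rho<1$ and \eqref{eq:kappabound} holds
throughout $(0,1)$. Integrating $br'/r\le\sigma$ also gives
\begin{equation}\label{eq:rbound}
 1-r\le-\log r\le\sigma\log(1/b).
\end{equation}

\medskip\noindent\emph{Conclusion.}
The identity $(b+r)(1+br)-r(1+b)^2=b(1-r)^2$ shows that
\[
 \frac{b+r}{(1+b)\omega}=1+\nu+J,\qquad
 J=\frac{(1+b^2r)(1-r)^2}{2r(1+b)(1+br)}
 \le\rho\,\frac{(2\sigma+1)(1-r)}{1+b}.
\]
By \eqref{eq:definitions}, $\Sigma_s=J+\kappa(1-2\nu)-\sigma$. We must
therefore prove that
\[
 J+\kappa(1-2\nu)\le2\sigma+1.
\]
If $2\nu\ge1$, this follows from $\kappa\ge0$ and $\rho<1$. Otherwise, by
\eqref{eq:kappabound}, the left-hand side is at most
\[
 \rho\,\frac{(2\sigma+1)(1-r)}{1+b}+(1-2\nu)(1+\sigma-\rho\sigma).
\]
With $b$ and $r$ held fixed, this expression is affine in $\rho$, so it
suffices to check $\rho=0$ and $\rho=1$. The first case is clear because
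$\nu\ge0$. The second follows from
\[
 1-r\le2\sigma b+2\nu(1+b).
\]
For $b\le1/2$, this holds because $2\nu(1+b)\ge(\tau/b)(1-r)\ge1-r$. For
$b\ge1/2$, it holds because \eqref{eq:rbound} gives
$1-r\le\sigma\le2\sigma b$.
\end{proof}

It remains to compare the two endpoints. We normalize them to have variance
one by writing $U=(g^2-1)/\sqrt2$ and $V=g_1g_2\stackrel d=Z_1$. The next proof
counts the crossings of two densities, as in~\cite{ENT}.

\begin{lemma}\label{lem:endpoints}
There is $p_0\in(1,2)$ such that $\|U\|_p>\|V\|_p$ for $0<p<p_0$ and
$\|U\|_p<\|V\|_p$ for $p_0<p<2$. Moreover, for $1\le p<4$,
\[
 \|U\|_4/\|U\|_p>\|V\|_4/\|V\|_p.
\]
\end{lemma}

\begin{proof}
For $0<c<\sqrt2$, let $\delta_c(p)=\E|U|^p-\E|cV|^p$. We first show that
$\delta_c$ has at most three zeros in $(-1,\infty)$, counted with multiplicity.
By Descartes' rule of signs for Mellin transforms~\cite{Karlin}, it suffices to
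show that the difference of the densities of $|U|$ and $|cV|$ changes sign at
most three times.

The density of $|cV|$ is $\frac2{\pi c}K_0(x/c)$, where
\[
 K_0(x)=e^{-x}\int_0^\infty e^{-xy}(y(y+2))^{-1/2}\dd y.
\]
If $T$ has density proportional to the integrand, then
$-K_0'(x)/K_0(x)=1+\E T$. Integration by parts gives $x\E T=\E(T+2)^{-1}$. By
Jensen's inequality, $x\,\E T\,(\E T+2)\ge1$, and hence $\E T>1/(2x+1)$.

On $(0,1/\sqrt2)$, the density of $|U|$ is increasing because the $\chi_1^2$
density is convex, while $K_0$ is decreasing. On $(1/\sqrt2,\infty)$, the
logarithmic derivative of the ratio of the two densities is at least
\[
 \frac1c+\frac1{2x+c}-\frac1{\sqrt2}-\frac1{2x+\sqrt2}>0.
\]
There is thus at most one sign change in each interval, and at most one more at
$1/\sqrt2$. The bound on the zeros follows.

Take $c=1$. Then $\delta_1(0)=\delta_1(2)=0$ and
$\delta_1(1)=2/\sqrt{\pi e}-2/\pi>0$. To find the sign of $\delta_1'(2)$, let
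$\ell(x)=\E\log|g-x|$. Its derivative is
\[
 D(x)=e^{-x^2/2}\int_0^xe^{y^2/2}\dd y=x-\frac{x^3}3+\frac{x^5}{15}-\cdots,
 \qquad D'=1-xD.
\]
Expand $(g^2-1)^2$ and $g^2$ in Hermite polynomials. Gaussian integration by
parts gives
\begin{align*}
 \E U^2\log|U|&=\ell^{(4)}(1)+4\ell''(1)+2\ell(1)-\tfrac12\log2,\\
 \E V^2\log|V|&=2\ell''(0)+2\ell(0).
\end{align*}
Since $D(1)\le11/15$ and $\int_0^1D\ge5/12$,
\[
 \delta_1'(2)=1-2D(1)+2\int_0^1D(x)\dd x-\frac12\log2
 \ge\frac{11}{30}-\frac12\log2>0.
\]
Thus $\delta_1$ has a third zero $p_0\in(1,2)$. All three zeros are simple and
there are no others, which proves the first assertion.

Next take $c=\|U\|_4/\|V\|_4=(5/3)^{1/4}$. Then $\delta_c(0)=\delta_c(4)=0$ and
$\delta_c(1)=2/\sqrt{\pi e}-2c/\pi<0$. Also $\delta_c(p)>0$ for large $p$, since
$c<\sqrt2$ makes the tail of $|U|$ heavier than that of $|cV|$. If $\delta_c$
had a zero $p_1\in(1,4)$, its three zeros would be simple and it would be
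positive on $(0,p_1)$, contrary to $\delta_c(1)<0$. Hence $\delta_c<0$ on
$[1,4)$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $0<p<2$. By \eqref{eq:Sigma2}, the function $\Sigma_2$ increases strictly
from $-\infty$ to $1$, so Lemma~\ref{lem:comparison} applies with $s=2$ and
$t=p$. The ratio $\|Z_b\|_2/\|Z_b\|_p$ can therefore attain its maximum only at
$b=0$ or $b=1$. By Theorem~\ref{thm:rank},
\[
 \|Q_M\|_p\ge\min\{\|U\|_p,\|V\|_p\}\,\|Q_M\|_2,
\]
and equality can occur only for matrices corresponding to these endpoints.
Lemma~\ref{lem:endpoints} identifies the minimum. The stated form of the
inequality follows from $\|V\|_p=\|g\|_p^2$ and
$\|Q_M\|_2=\sqrt2\|M\|_{\mathrm F}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose first that $q>p\ge2$. By Lemma~\ref{lem:Sigma},
$\Sigma_p\le p-1<q-1$. Lemma~\ref{lem:comparison} with $s=p$ and $t=q$ shows
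that $\|Z_b\|_q/\|Z_b\|_p$ is strictly decreasing on $[0,1]$.
Theorem~\ref{thm:rank} gives the inequality and its equality cases. If
$p_0<p<2\le q$, we combine this result for the pair $(2,q)$ with
Theorem~\ref{thm:lower}.

Now let $1\le p<2$ and $q=4$. For $s=4$, the function $u(\theta)$ is
proportional to $\E(Z_b+\theta\Ex)^2=(1+b^2)/2+2\theta^2$. Hence
$r=(1+5b^2)/(5+b^2)$ and $z=(1+b^2)/(5+b^2)$. With $w=b+1/b$, we obtain
\[
 \frac z\omega=\frac{w(5w^2-8)}{2(5w^2+16)},\qquad
 \nu=\frac{5w(w-2)}{2(5w-4)},\qquad
 \kappa=1+\frac{48}{5w^2+16},
\]
and therefore
\[
 \Sigma_4=\frac w{(5w^2+16)(5w-4)}\,\bigl(736-380w+65w^2-25w^3\bigr).
\]
For $w\ge2$, the first factor is positive and decreasing, and the cubic
decreases to $-\infty$. Thus $\Sigma_4$ is negative for small $b$ and strictly
increasing in $b$ once it is nonnegative. Since $p-1\ge0$,
Lemma~\ref{lem:comparison} applies with $s=4$ and $t=p$. The maximum of
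$\|Z_b\|_4/\|Z_b\|_p$ is attained only at an endpoint, and by
Lemma~\ref{lem:endpoints} that endpoint is $b=0$. Theorem~\ref{thm:rank} proves
the assertion for $(p,4)$. For $q>4$, we combine it with the assertion for
$(4,q)$.
\end{proof}

We finally show that intermediate values of $b$ are needed in
Theorem~\ref{thm:rank}. In the notation of the proof of
Lemma~\ref{lem:endpoints},
\[
 \E\log|Z_0|-\E\log|Z_1|=2\int_0^1D(x)\dd x-\log2\ge\frac56-\log2>0.
\]
Hence $\|Z_1\|_p<\|Z_0\|_p$ for all small $p>0$. Fix such a $p$. By
\eqref{eq:m}, the derivative of $\log\|Z_b\|_p$ at $b=1$ is $1/2$, so some
$b\in(0,1)$ satisfies $\|Z_b\|_p<\|Z_1\|_p$. For every $b\in[0,1]$, we have
$\log\mathbb P(|Z_b|>x)\sim-x$ as $x\to\infty$, and hence $\|Z_b\|_q\sim q/e$ as
$q\to\infty$. For all large $q$, neither $g^2-1$ nor $g_1g_2$ attains $C_{p,q}$.

\end{document}
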